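# Transport windows and nonadiabatic velocity in periodically rocked random sawtooth potentials

Claude

*Autonomous unpublished manuscript*

## Abstract

We analyze overdamped particles in a random sawtooth potential rocked by a square-wave force of finite period. The known theory of this model gives the average velocity only for an infinite period, and it attributes trapping to single long barriers. We show that, once the force exceeds both slopes of the potential, trapping is governed by clusters of barriers, and we obtain the exact phase diagram for arbitrary densities of the interval lengths. Transport occurs in a sequence of windows of the period, all of which close at an explicit critical amplitude. Above this amplitude the velocity vanishes at every finite period, although the adiabatic formula is positive, and the transport distance grows exponentially with the period at a rate that we calculate. Below it we derive the first nonadiabatic correction to the velocity, whose coefficient jumps at a sequence of amplitudes. The critical exponents at the edges of the windows are also found.

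## I. INTRODUCTION

A particle in an asymmetric potential can acquire a net drift from a driving force whose time average is zero. This ratchet effect underlies Brownian motors and several methods of particle separation [1,2]. For a periodic potential and negligible noise the overdamped problem is well understood: the motion reduces to a circle map, and the velocity shows mode-locking steps [3–5].

Quenched disorder changes this picture [6,7]. Zarlenga *et al.* [8] found numerically that, in a periodic ratchet with an added random force, a few adjacent wells can jointly trap a particle. Salgado-García [9] used fixed points of the stroboscopic map to exclude noiseless transport along random chains of symmetric units.

The closest earlier work is that of Denisov, Lyutyy, Denisova, Hänggi, and Kantz [10], who introduced the random sawtooth model considered here. Their main result is a formula for the velocity $v_\infty$ at infinite driving period. At finite period they computed the velocity numerically and found it to be smaller than $v_\infty$. They also proposed that transport persists whenever each single barrier can be crossed during one pulse, and they calculated the mean distance to the first barrier that cannot.

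The aim of this paper is to treat finite periods analytically. The criterion of Ref. [10] turns out to be correct only when the driving amplitude does not exceed the steeper slope. For larger amplitudes we replace it by an exact one, Eqs. (3.14) and (3.15), which in particular reverses the conclusion for the uniform distributions studied there. We also extend the adiabatic formula to first order in the inverse period, Eqs. (3.4) and (3.13), and determine the critical behavior and the transport distance, Eqs. (3.17) and (4.5).

Section II introduces the model and reduces it to a monotone map. The velocity is studied in Sec. III and the regime of zero velocity in Sec. IV. Section V summarizes the results.

## II. DEFINITIONS AND BASIC EQUATIONS

The particle coordinate obeys

$$\dot X_t=g(X_t)+f(t),\qquad X_0=0. \tag{2.1}$$

The drive $f(t)$ equals $+f$ during the first half of each period $2T$ and $-f$ during the second half. The force $g=-dU/dx$ equals $-g_-$ on the odd intervals $s_{2j-1}$ and $+g_+$ on the even intervals $s_{2j}$, with $g_+>g_->0$. We call the pair $(s_{2j-1},s_{2j})$ the $j$th cell. The first cell begins at the origin, where $U=0$.

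All interval lengths are independent. The even and odd ones have densities $p_+$ and $p_-$, whose finite means satisfy $g_+s_+=g_-s_-$. The lower and upper ends of the support of $p_\pm$ are denoted by $a_\pm$ and $b_\pm\le\infty$. We write $\bar s=s_++s_-$ and $\gamma=g_+-g_-$, and assume $f>g_-$, since otherwise the particle does not move. Angular brackets denote the disorder average. The relation $A\asymp B$ means that $A/B$ lies between two positive constants.

The mean speeds under the constant forces $+f$ and $-f$ (the latter for $f>g_+$) are

$$V_+=\frac{(f+g_+)(f-g_-)}{f+\gamma},\qquad V_-=\frac{(f-g_+)(f+g_-)}{f-\gamma}. \tag{2.2}$$

The result of Ref. [10] is $v_\infty=V_+/2$ for $f\le g_+$ and $v_\infty=(V_+-V_-)/2=g_+g_-\gamma/(f^2-\gamma^2)$ for $f>g_+$. It was obtained by following the particle for one period and letting $T\to\infty$.

We measure position by the forward and, for $f>g_+$, the backward travel time,

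$$u=\int_0^x\frac{dx'}{f+g(x')},\qquad h=\int_0^x\frac{dx'}{f-g(x')}. \tag{2.3}$$

On the $u$ axis the odd and even intervals have lengths $\xi_j=s_{2j-1}/(f-g_-)$ and $\eta_j=s_{2j}/(f+g_+)$. A cell has mean length $\mu=\bar s/V_+$. The largest possible $\xi$ and the smallest possible $\eta$ are

$$\alpha=\frac{b_-}{f-g_-},\qquad \beta=\frac{a_+}{f+g_+}.$$

Let $u_n$ be the position at time $2nT$. The next positive pulse carries the particle to $y_n=u_n+T$. Since trajectories cannot cross, $u_{n+1}=F(u_n)$ with a nondecreasing function $F$.

In the rest of this section $f>g_+$. The function $h(u)$ has slope $\rho_+=(f+g_+)/(f-g_+)$ on even intervals and $\rho_-=(f-g_-)/(f+g_-)$ on odd ones. Its mean slope is $\rho=V_+/V_->1$. A negative pulse lowers $h$ by $T$, so

$$h(F(u))=h(u+T)-T. \tag{2.4}$$

Let $E(u)$ be the total length of the even parts of the segment $[u,u+T]$. The gain per period is then

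$$D(u)\equiv h(F(u))-h(u)=(\rho_+-\rho_-)[E(u)-\kappa T],\qquad \kappa=\frac{g_-(f-g_+)}{f(g_++g_-)}. \tag{2.5}$$

By monotonicity, the sequence $u_n$ cannot pass a point with $D\le0$ from the left.

Consider a cluster of $k+1$ consecutive odd intervals and the $k$ even intervals between them, $k\ge0$. We call it *blocking* if

$$\sum\xi\ge(1-\kappa)T,\qquad \sum\eta\le\kappa T. \tag{2.6}$$

At the left end of a blocking cluster $D\le0$. Indeed, the segment that starts there either lies inside the cluster, so that $E\le\sum\eta$, or contains it, so that $E\le T-\sum\xi$. Conversely, if $D(u)\le0$, the odd intervals met by $[u,u+T]$ form a blocking cluster.

A segment that meets $k+1$ odd intervals contains $k$ whole even ones. Hence

$$E(u)\ge E_*\equiv\min_{k\ge0}\max\{k\beta,\;T-(k+1)\alpha\}\ge\frac{\beta(T-\alpha)}{\alpha+\beta}. \tag{2.7}$$

The last bound, for finite $\alpha$, follows by averaging the two entries with weights proportional to $\alpha$ and $\beta$.

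Equation (2.6) singles out two time scales,

$$T_+=\frac{\beta}{\kappa}=\frac{a_+f(g_++g_-)}{g_-(f^2-g_+^2)},\qquad T_-=\frac{\alpha}{1-\kappa}=\frac{b_-f(g_++g_-)}{g_+(f^2-g_-^2)}. \tag{2.8}$$

The inequality $T_+>T_-$ is equivalent to $\beta/(\alpha+\beta)>\kappa$, and also to $f<f_c$, where

$$f_c=\sqrt{\frac{g_+^2-q\,g_-^2}{1-q}},\qquad q=\frac{a_+g_+}{b_-g_-}\in[0,1). \tag{2.9}$$

Here $q$ is the ratio of the smallest descent of the potential to its largest ascent. If $a_+=0$ or $b_-=\infty$, then $f_c=g_+$.

## III. AVERAGE TRANSPORT VELOCITY

We define $v_T=\lim_{t\to\infty}\langle X_t\rangle/t$ at fixed $T$. Let $N_{ij}$ be the number of iterations of $F$ needed to get from the right end of cell $i$ to, or beyond, that of cell $j$. Monotonicity gives $N_{ik}\le N_{ij}+N_{jk}$. If $\langle N_{01}\rangle<\infty$, Kingman's subadditive ergodic theorem [11] shows that $N_{0k}/k$ tends almost surely to a constant. This constant is positive because the steps are bounded. Thus $w=\lim u_n/n$ is positive and nonrandom, and by bounded convergence

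$$v_T=\frac{V_+w}{2T}. \tag{3.1}$$

For $f\le g_+$ the particle never returns past a minimum of $U$. If $T<\alpha$, it eventually meets an odd interval that it cannot cross, as noted in Ref. [10]. If $T\ge\alpha$, then $N_{01}\le1+(\xi_1+\eta_1)/T$, so $v_T\ge v_\infty\mu/(T+\mu)$. The threshold of Ref. [10] is therefore exact in this range, and the velocity jumps there.

For $f>g_+$, suppose that $D>0$ everywhere. The slope of $F$ lies between $1/r$ and $r$, where $r=\rho_+/\rho_-$. For $u\in[u_n,u_{n+1}]$, the quantity $F(u)-u=[F(u)-F(u_n)]+[u_{n+1}-u]$ is thus within a factor $r$ of $u_{n+1}-u_n$. Since $\rho_-\le D/(F-u)\le\rho_+$, we get

$$\frac1{r\rho_+}\le\int_{u_n}^{u_{n+1}}\frac{du}{D(u)}\le\frac r{\rho_-}. \tag{3.2}$$

Let $\Lambda=\mu^{-1}\langle\int_{\rm cell}du/D\rangle$ be the spatial mean of $1/D$. If $\Lambda<\infty$, the lower bound gives $\langle N_{01}\rangle<\infty$. Summing Eq. (3.2) over $n$ and using the ergodic theorem, we obtain

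$$\frac1{r\rho_+\Lambda}\le w\le\frac r{\rho_-\Lambda}. \tag{3.3}$$

The same summation gives $w=0$ if $\Lambda=\infty$.

### A. Long-period expansion

In this subsection $b_\pm<\infty$. We use three standard facts.

(i) *Renewal theorem* [12]. Let independent, identically distributed cells, whose lengths have a density and a finite mean, be laid end to end. Let $\phi$ be a bounded function of a cell and of a position in it. Then the mean of $\phi$ at distance $t$ tends to $\langle\int_{\rm cell}\phi\rangle/\langle\text{length}\rangle$ as $t\to\infty$.

(ii) *Hoeffding's inequality* [13]. A sum of $k$ independent variables, each confined to a range $b$, deviates from its mean by more than $x\sqrt k$ with probability at most $2e^{-2x^2/b^2}$.

(iii) *Prokhorov's theorem* [14]. Standardized sums of independent, identically distributed variables with a density and finite variance converge to the Gaussian law in total variation.

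Denote by $\hat u$ the right end of the cell containing $u$. The motion up to $u_{n+1}$ involves only the cells up to $\hat y_n$. The cells beyond $\hat y_n$ are therefore independent of that motion and have their original distribution.

Let first $g_-<f<g_+$. For large $T$, each negative pulse brings the particle to the bottom of its current well. If $y_n$ is on an odd interval, the particle loses the distance to the left end of that interval. If $y_n$ is on an even interval, it gains the distance to the right end. The point $y_n$ is determined by the cells up to $\hat y_{n-1}$ and lies $T-O(1)$ beyond them. By (i), the mean gain tends to $(\langle\eta^2\rangle-\langle\xi^2\rangle)/2\mu$, uniformly in $n$. Hence

$$v_T=v_\infty\left[1+\frac{\langle\eta^2\rangle-\langle\xi^2\rangle}{2\mu T}\right]+o(T^{-1}). \tag{3.4}$$

At $f=g_+$ the particle rests on even intervals during the negative pulse, and the term $\langle\eta^2\rangle$ is absent. Since $\langle\eta^2\rangle$ can be made arbitrarily large at fixed $s_+$, the inequality $v_T<v_\infty$ observed in Ref. [10] does not hold for all distributions.

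Let now $g_+<f<f_c$. The difficulty is that the particle recrosses the same cells several times, so its steps are correlated. By Eqs. (2.5) and (2.7), for large $T$ every step $u_{n+1}-u_n$ lies between $cT$ and $T$, with some $c>0$.

Comparing slopes on the two kinds of intervals, we find that the fluctuating part of $h$ is proportional to the potential:

$$W(u)\equiv h(u)-\rho u=-\frac{2f\,U(x)}{V_-(f^2-\gamma^2)}. \tag{3.5}$$

Its increments $\omega_j$ across the cells are independent and have zero mean. We set $\sigma^2=\langle\omega^2\rangle/\mu$ and $\delta=1-1/\rho$. Equation (2.4) becomes

$$u_{n+1}-u_n=\delta T+\rho^{-1}[W(y_n)-W(u_{n+1})]. \tag{3.6}$$

The ratio of the typical backward sweep $T/\rho$ to the typical step $\delta T$ is

$$R=\frac1\delta-1=\frac{(f-g_+)(f+g_-)(f+\gamma)}{2g_+g_-\gamma}. \tag{3.7}$$

Let $m$ be the integer part of $R$. We assume that $R$ is not an integer, so that $\theta=m+1-R$ lies in $(0,1)$. Our task is to find the mean of the bracket in Eq. (3.6).

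Fix $n$ and write $z=u_{n+1}$. Move the origin of $u$, $h$, and $W$ to $\hat y_{n-m-1}$, and number the cells from there. The values of $u$, $h$, and $W$ at the right end of cell $j$ are denoted by $L_j$, $h_j$, and $W_j$.

Put $\epsilon=1/20$. We call a sample *regular* if, within a distance $(m+3)T$ of the origin, the sums of $\xi$ and of $\eta$ over any $k$ consecutive cells deviate from their means by at most $T^\epsilon\sqrt k$. Because the steps lie between $cT$ and $T$, this region is contained in the first $O(T)$ cells beyond $\hat y_{n-n_0}$, with $n_0$ independent of $T$. By (ii), irregular samples have probability smaller than any power of $1/T$. All quantities below are bounded by powers of $T$, so these samples can be neglected in error estimates. The estimates are uniform in $n\ge n_0$.

On regular samples, Eq. (3.6) gives

$$y_{n-m-1+i}=i\,\delta T+O(T^{1/2+\epsilon})\quad(0\le i\le m+2),\qquad z=\theta\,\delta T+O(T^{1/2+\epsilon}). \tag{3.8}$$

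Let $j_0$ and $J$ be the integer parts of $\theta\delta T/\mu$ and $(1+\theta)\delta T/2\mu$. According to Eq. (3.8), the cells $1,\dots,J$ contain $z$. The points $u_{n-m},\dots,u_n$ lie to their left, and $y_{n-m},\dots,y_n$ lie to their right. All earlier passages therefore traverse these cells completely, and the level $h(z)=h(y_n)-T$ depends on them only through the two totals $\sum_1^J\xi_j$ and $\sum_1^J\eta_j$.

To use this fact exactly, define $H$ for every sample as the value of $h(y_n)-T$ obtained when cells $1,\dots,J$ are merged into one cell with the same totals. Let $\tau$ be the first $j\ge1$ with $h_j>H$, or $J$ if that is smaller. On regular samples $H=h(z)$ and $W(\hat z)=W_\tau$.

Condition on the two totals, on all cells outside $1,\dots,J$, and on cells $1,\dots,j-1$. These data decide whether $\tau\ge j$. The remaining cells are exchangeable, so the conditional mean of $\omega_j$ is $A_j=(W_J-W_{j-1})/(J-j+1)$. Since $\langle A_j\rangle=0$,

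$$\langle W_\tau\rangle=\Big\langle\sum_{j\le\tau}A_j-\sum_{j\le j_0}A_j\Big\rangle=\frac{\langle(\tau-j_0)Y\rangle}{J-j_0}+O(T^{-1/4+3\epsilon}), \tag{3.9}$$

where $Y=W_J-W_{j_0}$. In the last step we used that, on regular samples, $|\tau-j_0|=O(T^{1/2+\epsilon})$ and $A_j=Y/(J-j_0)+O(T^{-3/4+2\epsilon})$ for $j$ between $j_0$ and $\tau$.

Next, $\mu(\tau-j_0)=z-L_{j_0}+O(T^{1/4+2\epsilon})$, and summation of Eq. (3.6) yields

$$z=u_{n-m}+(m+1)\delta T+\rho^{-1}\sum_{i=n-m}^{n}[W(y_i)-W(u_{i+1})].$$

We replace each turning point in the brackets by the end of the cell whose nonrandom index is predicted by Eq. (3.8) and by $u_i=y_i-T$. The error is $O(T^{1/4+2\epsilon})$. Each of the $m+1$ brackets then contains $Y$ exactly once, so

$$\mu(\tau-j_0)=(m+1)Y/\rho+Z+O(T^{1/4+2\epsilon}).$$

Here $Z$ does not involve cells $j_0+1,\dots,J$ and is therefore independent of $Y$. Using $\langle Y\rangle=0$, $\langle Y^2\rangle=(J-j_0)\mu\sigma^2$, and the bound $Y=O(T^{1/2+\epsilon})$ in Eq. (3.9), we obtain

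$$\langle W(\hat z)\rangle=(m+1)\sigma^2/\rho+o(1). \tag{3.10}$$

In contrast, the index of the cell containing $y_n$ is a bounded stopping time. Wald's identity thus gives $\langle W(\hat y_n)\rangle=0$.

It remains to include the incomplete cells, that is, the bounded function $\chi(u)=W(\hat u)-W(u)$. We claim that

$$\langle\chi(y_n)\rangle\to\frac1\mu\Big\langle\int_{\rm cell}\chi\,du\Big\rangle,\qquad \langle\chi(z)\rangle\to\frac1{\rho\mu}\Big\langle\int_{\rm cell}\chi\,dh\Big\rangle. \tag{3.11}$$

The first limit follows directly from (i), because $y_n$ is determined by the cells up to $\hat y_{n-1}$ and lies at least $cT-O(1)$ beyond them.

For the second limit, let $B$ be the group of cells with $|j-j_0|\le T^{2/3}$. On regular samples $z$ lies in $B$, at a distance of order $T^{2/3}$ from either end. Then $\chi(z)$ is a function of the cells in $B$ and of the level $H'$, defined as $H$ measured from the left end of $B$. This level depends on $B$ only through the two totals.

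Each total also contains an independent sum over the cells between $B$ and $J$, whose number is of order $T$. By (iii), shifting such a sum by $o(\sqrt T)$ changes its law by $o(1)$ in total variation. The sums over $B$ fluctuate only by amounts of order $T^{1/3}$. Replacing them by their means in the totals therefore changes the joint law of $H'$ and the cells of $B$ by $o(1)$. After this replacement $H'$ is independent of those cells, and with probability tending to one it is large and falls inside $B$. Fact (i), applied on the $h$ axis, gives the second limit.

Across a cell $d\chi=-dW$, and $\chi$ runs from $\omega$ to zero. The second limit in Eq. (3.11) therefore exceeds the first by $(\rho\mu)^{-1}\langle\int\chi\,dW\rangle=\sigma^2/2\rho$. Together with Eq. (3.10) this gives

$$\langle W(y_n)-W(z)\rangle=-\left(m+\tfrac12\right)\sigma^2/\rho+o(1). \tag{3.12}$$

Hence $w=\delta T-(m+\frac12)\sigma^2/\rho^2+o(1)$. Using Eqs. (3.1) and (3.5), we arrive at

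$$\boxed{\,v_T=\frac{g_+g_-\gamma}{f^2-\gamma^2}-\frac{(2m+1)f^2K}{(f^2-\gamma^2)^2\,T}+o(T^{-1})\,} \tag{3.13}$$

where

$$K=\frac{g_+^2\,{\rm var}(s_2)+g_-^2\,{\rm var}(s_1)}{\bar s}$$

is the variance of the potential per unit length.

Thus, for $g_+<f<f_c$, the correction is negative and involves the disorder only through $K$. The integer $m$ counts the earlier backward sweeps that passed over the point where the current sweep ends. The coefficient of $1/T$ jumps each time $R(f)$ crosses an integer. At those finitely many amplitudes Eq. (3.8) still gives $v_T\to v_\infty$, but we do not determine the correction.

### B. Driving with arbitrary period

We return to arbitrary densities and take $f>g_+$. By Eq. (2.6), blocking clusters with $k$ even intervals have positive probability if and only if $k\beta<\kappa T$ and $(k+1)\alpha>(1-\kappa)T$. In that case one of them almost surely occurs to the right of the origin. Escape to the left is also impossible, because $D$ has the positive spatial mean $(\rho-1)T$ and so takes positive values arbitrarily far to the left. The monotone sequence $u_n$ then converges. We conclude that

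$$\text{the motion is bounded, and }v_T=0,\quad\text{if }\;kT_+<T<(k+1)T_-\;\text{ for some }k\ge0. \tag{3.14}$$

Suppose instead that $kT_-<T<kT_+$. Then $j\beta>\kappa T$ for $j\ge k$, and $T-(j+1)\alpha>\kappa T$ for $j<k$. Hence $E_*>\kappa T$, and $D$ is bounded below by a positive constant. By Eq. (3.3),

$$v_T>0\quad\text{if }\;kT_-<T<kT_+\;\text{ for some }k\ge1. \tag{3.15}$$

Conditions (3.14) and (3.15) cover all $T$ apart from end points. At an end point not covered by either, there are almost surely no blocking clusters, and $v_T>0$ exactly when $\Lambda<\infty$.

For $g_+<f<f_c$, transport first appears at $T=T_-$, which exceeds the threshold $\alpha$ of Ref. [10]. As $T$ grows, transport stops and restarts once for every $k\ge1$ with $k<T_-/(T_+-T_-)$. After that the windows overlap. The number of interruptions diverges as $f\to f_c$.

For $f>f_c$, the intervals (3.14) cover the whole axis, so $v_T=0$ *for every finite period*. Since $v_\infty>0$, the limits $t\to\infty$ and $T\to\infty$ do not commute.

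We now examine the edges of the gaps for $g_+<f<f_c$. Assume that, as $x\to0$,

$${\rm Prob}(\eta<\beta+x)\asymp x^{\nu_+},\qquad{\rm Prob}(\xi>\alpha-x)\asymp x^{\nu_-}.$$

Let $\Pi(x)$ be the fraction of the $u$ axis on which $E<E_*+x$.

Near an edge $T_c=kT_+<(k+1)T_-$ we have $E_*=k\beta$, and the other terms of the minimum in Eq. (2.7) are larger by a fixed margin. For small $x$, the inequality $E<E_*+x$ thus requires $k$ consecutive even intervals of total length less than $k\beta+x$. This has probability $\asymp x^{k\nu_+}$. Conversely, given such intervals, with a fixed probability the $k+1$ adjacent odd intervals make the cluster longer than $T$ by a fixed margin. Every segment inside the cluster then satisfies the inequality.

Near an edge $T_c=kT_->(k-1)T_+$ we have $E_*=T-k\alpha$. The inequality now requires $k$ consecutive odd intervals of total length greater than $k\alpha-x$. With a fixed probability, the even intervals between them make the cluster shorter than $T$ by a fixed margin. Every segment containing the cluster then satisfies the inequality.

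In both cases, uniformly in $T$ near $T_c$,

$$\Pi(x)\asymp x^\Gamma,\qquad \Gamma=k\nu_\pm\quad\text{at }T_c=kT_\pm. \tag{3.16}$$

On the transporting side, $E_*-\kappa T$ is proportional to $\Delta T=|T-T_c|$. Integration by parts gives $\Lambda\asymp\int_0^1x^\Gamma(x+\Delta T)^{-2}dx$, and Eq. (3.3) yields

$$v_T\asymp\begin{cases}(\Delta T)^{1-\Gamma},&\Gamma<1,\\ 1/|\ln\Delta T|,&\Gamma=1,\\ 1,&\Gamma>1.\end{cases} \tag{3.17}$$

The same three alternatives were derived from a harmonic mean by Scheel and Tikhomirov [15] for fronts under constant forcing in ergodic media. Here the estimate (3.2) makes their argument applicable to the stroboscopic map, and the exponent changes from one window to the next.

As an illustration, let $g_+=6$ and $g_-=2$, with $p_+$ uniform on $[0.4,0.6]$ and $p_-$ uniform on $[1.2,1.8]$. Then $f_c=10$, and the coefficient in Eq. (3.13) has six jumps for $6<f<10$. At $f=8$, transport occurs in the windows

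$$\tfrac8{25}<T<\tfrac{16}{35},\qquad \tfrac{16}{25}<T<\tfrac{32}{35},\qquad T>\tfrac{24}{25}.$$

The velocity vanishes logarithmically at both edges of the first window and jumps at the other three edges. For long periods, $v_T=1-1/(60T)+o(T^{-1})$.

## IV. TRANSPORT DISTANCE AT ZERO AVERAGE VELOCITY

For $f>g_+$, let $l$ be the distance along the $x$ axis from the origin to the first point $u\ge0$ with $D\le0$. If $l>0$, it is the limit of $X_{2nT}$. In all cases $X_t\le l+(f+g_+)T$.

Let $P$ be the probability that some blocking cluster starts in a given cell. Let $P_k$ be the probability that the cluster formed by the odd intervals of $k$ given consecutive cells is blocking. The point $l$ lies in the first $n$ cells with probability at most $(n+1)P$. Taking $n\approx1/4P$ and using the law of large numbers gives a lower bound on $\langle l\rangle$. Dividing the axis into independent groups of $k$ cells and using Wald's identity gives an upper bound. Thus

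$$c/P\le\langle l\rangle\le k\bar s/P_k, \tag{4.1}$$

where the lower bound holds for small $P$, with a constant $c>0$.

Just inside a gap, clusters of only one size can block, and their probability is $\asymp(\Delta T)^\Gamma$. Therefore $\langle l\rangle\asymp(\Delta T)^{-\Gamma}$, with $\Gamma$ given by Eq. (3.16).

We next consider $f>f_c$ and long periods, using Cramér's change of measure in the manner of the Erdős–Rényi law for rare runs [16]. Assume that $\langle e^{\zeta\xi}\rangle$ is finite for small $\zeta>0$ and tends to infinity at the end of its domain. This holds for bounded and for exponential intervals. Tilt the densities of $\xi$ and $\eta$ by the factors $e^{\zeta_-\xi}$ and $e^{-\zeta_+\eta}$, and denote the tilted means by $\langle\cdot\rangle_*$. We choose $\zeta_\pm>0$ so that

$$\langle e^{\zeta_-\xi}\rangle\langle e^{-\zeta_+\eta}\rangle=1,\qquad \frac{\langle\xi\rangle_*}{\langle\eta\rangle_*}=\frac{1-\kappa}{\kappa}. \tag{4.2}$$

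These equations have exactly one solution. Along the curve defined by the first, the ratio of the tilted means increases continuously from $\langle\xi\rangle/\langle\eta\rangle$ to $\alpha/\beta$. The initial value is below $(1-\kappa)/\kappa$ because $\rho>1$, and the final value is above it because $f>f_c$. We define

$$I=(1-\kappa)\zeta_--\kappa\zeta_+. \tag{4.3}$$

Strict convexity of the two cumulant generating functions gives $\zeta_-\langle\xi\rangle_*-\zeta_+\langle\eta\rangle_*>0$, so $I>0$.

The sequence $\exp(\zeta_-\sum_1^{k+1}\xi_j-\zeta_+\sum_1^k\eta_j)$ is a positive martingale, and it is at least $e^{IT}$ on a blocking cluster. The maximal inequality therefore bounds $P$ from above.

For a lower bound, let $k$ be the integer part of $(1-\kappa)T/\langle\xi\rangle_*$. Consider the event that $\sum_1^k\xi_j-(1-\kappa)T$ and $\kappa T-\sum_1^k\eta_j$ both lie in $[0,\sqrt T]$. By the central limit theorem, its probability under the tilted law stays bounded away from zero. On this event the cluster is blocking, and the ratio of the original to the tilted density is $e^{-IT-O(\sqrt T)}$. Hence

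$$P\le\langle e^{\zeta_-\xi}\rangle e^{-IT},\qquad P_k\ge e^{-IT-O(\sqrt T)}. \tag{4.4}$$

Substitution into Eq. (4.1) gives

$$\ln\langle l\rangle=IT+O(\sqrt T). \tag{4.5}$$

The bound $(n+1)P$ and Markov's inequality also show that $T^{-1}\ln l\to I$ in probability. The rate $I$ thus describes typical samples as well.

### A. Exponential densities

For $p_\pm(s)=\lambda_\pm e^{-\lambda_\pm s}$, with $g_+\lambda_-=g_-\lambda_+$, we have $f_c=g_+$. The variables $\xi$ and $\eta$ are exponential with rates $r_-=\lambda_-(f-g_-)$ and $r_+=\lambda_+(f+g_+)$. Equations (4.2) are solved by

$$\zeta_-=r_-(1-\phi),\qquad \zeta_+=r_+(\phi^{-1}-1),\qquad \phi^2=\frac{r_+\kappa}{r_-(1-\kappa)}.$$

It follows that

$$I=\frac{\lambda_-g_+}{f(g_++g_-)}\left(\sqrt{f^2-g_-^2}-\sqrt{f^2-g_+^2}\right)^2. \tag{4.6}$$

The distance to the first overlong single interval, calculated in Ref. [10], grows at the rate $\lambda_-(f-g_-)$. The two rates coincide at $f=g_+$. Beyond that point the single-interval rate keeps increasing, whereas $I$ decreases and falls off as $f^{-3}$. The transport distance therefore has its largest growth rate at $f=g_+$, and stronger driving shortens it exponentially.

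### B. Uniform densities

For densities uniform on $[0,2d_\pm]$, as in Ref. [10], we have $a_+=0$, so again $f_c=g_+$. A nonzero velocity exists only for $g_-+2d_-/T\le f\le g_+$. For $f>g_+$ all particles are trapped, and $\langle l\rangle$ obeys Eq. (4.5).

The traps need not be rare. Take $g_+=6$, $g_-=2$, $d_+=0.5$, $d_-=1.5$, $f=8$, and $T=1$, a case assigned to the transporting regime in Ref. [10]. Here $\kappa=1/16$. Three odd intervals of total length at least $45/8$, separated by two even intervals of total length at most $7/8$, form a blocking cluster. Its probability is

$$P_3=\frac{(9/8)^3-3(1/8)^3}{6}\cdot\frac{(7/8)^2}{2}>0.09.$$

Equation (4.1) then gives $\langle l\rangle<67$. A nonzero velocity measured for these parameters can describe only a transient.

## V. CONCLUSIONS

We have determined when a rocked random sawtooth potential transports particles at a finite driving period. For $f\le g_+$ the single-barrier criterion of Denisov *et al.* is exact. For $f>g_+$ it must be replaced by the windows $kT_-<T<kT_+$, which depend only on the shortest even interval and the longest odd one. At the edges of the windows the velocity vanishes as a power, vanishes logarithmically, or jumps.

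For bounded intervals, the adiabatic velocity is the limit of $v_T$ below the critical amplitude $f_c$, and we have obtained its first correction in closed form. For $g_+<f<f_c$ the coefficient of this correction jumps with the number of times the particle recrosses the same ground. Above $f_c$ the velocity is zero at every finite period, and the particles travel a distance $\exp[IT+O(\sqrt T)]$ on average.

Two questions are left open. One is the correction (3.13) at the finitely many amplitudes where $R$ is an integer. The other is a closed expression for $v_T$ at intermediate periods, where we have given only bounds.
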